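\documentclass[twoside,12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ph}{\varphi}
\newcommand{\hph}{\widehat\varphi}
\newcommand{\hmu}{\widehat\mu}
\newcommand{\eps}{\varepsilon}
\newcommand{\erre}{\mathbb{R}}
\newcommand{\iO}{\int_\Omega}
\newcommand{\iG}{\int_\Gamma}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\bf n}}
\newcommand{\norma}[1]{\|#1\|}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{On the Cahn--Hilliard reaction model with logarithmic potential and exponential Butler--Volmer kinetics}
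\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The Cahn--Hilliard reaction model describes the insertion of lithium into a phase-separating electrode particle. It consists of a Cahn--Hilliard equation with logarithmic potential whose boundary flux depends exponentially on the chemical potential. Global solutions were so far known only after replacing both nonlinearities with functions of polynomial growth. We keep the original nonlinearities and prove that global weak solutions exist in dimensions two and three, for any positive mobility and any initial datum of finite energy, the empty and the full particle included. The voltage is either prescribed or adjusted, between two cut-off values, so as to deliver a given current. For kinetics with bounded exchange current the cut-offs can be removed. In that case, a bounded current with finitely many reversals admits a solution if and only if the resulting state of charge lies in $(0,1)$ for almost every time, so complete charge-discharge cycles are covered. For prescribed voltage we also obtain weak-strong uniqueness, and an existence result for the degenerate mobility. The main difficulty is that the mass is not conserved and may approach a pure phase at any time. It is resolved by a quantitative Miranville--Zelik inequality, in the spirit of Grasselli, Scarpa and Signori, together with a trace estimate for the singular term.
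\end{abstract}

\section{Introduction}

Several electrode materials used in lithium-ion batteries, most notably lithium iron phosphate, separate into a lithium-rich and a lithium-poor phase during operation. Their standard continuum description is the Cahn--Hilliard reaction model, which was proposed in \cite{SCB} and developed in \cite{BB,Baz,ZB}. The particle occupies a smooth, bounded and connected domain $\Omega\subset\erre^d$, $d\in\{2,3\}$, with boundary $\Gamma$. The local filling fraction is denoted by $\ph$ and the chemical potential by $\mu$. Lithium is exchanged through $\Gamma$ with a reservoir whose potential $v=v(t)$ is, up to an additive constant, the opposite of the cell voltage. Given an arbitrary $T>0$, and setting $Q:=\Omega\times(0,T)$ and $\Sigma:=\Gamma\times(0,T)$, the nondimensional system is
\begin{alignat}{2}
\label{S1}&\dt\ph-\dive(m(\ph)\nabla\mu)=0&&\qquad\text{in $Q$},\\
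\label{S2}&\mu=-\Delta\ph+\beta(\ph)+\Pi\ph&&\qquad\text{in $Q$},\\
\label{S3}&\dn\ph=0,\qquad m(\ph)\dn\mu=R(\ph,\mu,v)&&\qquad\text{on $\Sigma$},\\
\label{S4}&\ph(0)=\ph_0&&\qquad\text{in $\Omega$}.
\end{alignat}
Here $m$ is the mobility and $\beta$ is the derivative of the mixing entropy,
\[
\Psi(s):=s\ln s+(1-s)\ln(1-s),\qquad \beta(s):=\Psi'(s)=\ln\frac{s}{1-s}.
\]
The affine operator $\Pi\ph=\omega+K\ph$ contains the demixing term $\omega(1-2\ph)$ and, possibly, the effect of coherency strain (see Subsection~\ref{SEC:EL}). The insertion rate $R$ is of Butler--Volmer type. Three common choices are
\begin{align}
\label{R1}R_1(s,\mu,v)&=k_+e^{b(v-\mu)}-k_-\,s\,e^{b(\mu-v)},\\
\label{R2}R_2(s,\mu,v)&=k\,s^\alpha(1-s)^{1-\alpha}\big(e^{\alpha(v-\mu)}-e^{(1-\alpha)(\mu-v)}\big),\\
\label{R3}R_3(s,\mu,v)&=k\,(1-s)e^{\alpha\mu}\big(e^{\alpha(v-\mu)}-e^{(1-\alpha)(\mu-v)}\big),
\end{align}
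with $k,k_\pm,b>0$ and $\alpha\in(0,1)$. The first is the original law (see \cite{SCB,St}). The second has the classical exchange current of porous electrode theory (cf.~\cite{DFN}). The third is the generalized law of \cite{Baz}, see \cite[Eqs.~(3.10)--(3.12)]{ZB}.

It remains to specify how the cell is operated. Let $J:=\iG R(\ph,\mu,v)$ be the total current. Given a target current $I(t)$ and cut-offs $v_-(t)\le v_+(t)$, we require
\begin{equation}\label{control}
v_-\le v\le v_+,\qquad J\le I\ \text{ where } v>v_-,\qquad J\ge I\ \text{ where } v<v_+.
\end{equation}
If $v_-=v_+$, the voltage is prescribed (potentiostatic control). Finite cut-offs $v_-<v_+$ give the usual constant-current/constant-voltage protocol. If $v_\pm=\pm\infty$, then \eqref{control} reduces to $J=I$ and $v$ is an unknown multiplier (galvanostatic control).

Two balance laws drive the analysis. In terms of the free energy
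\[
E(\ph):=\iO\Big(\frac12|\nabla\ph|^2+\Psi(\ph)+\omega\ph+\frac12\,\ph\,K\ph\Big),
\]
smooth solutions satisfy
\begin{equation}\label{balance}
\frac d{dt}\iO\ph=J,\qquad
\frac d{dt}E(\ph)+\iO m(\ph)|\nabla\mu|^2+\iG R(\ph,\mu,v)(v-\mu)=vJ.
\end{equation}

The analytical literature on this model is small. Weak solutions to a viscous version with elasticity and damage were constructed by Kraus and Roggensack \cite{KR}. Laux and Stinson \cite{LS} obtained global weak solutions without viscosity, for constant mobility and fixed voltage, when the potential and $R$ have polynomial growth. They describe this hypothesis as non-physical, and they consider it unlikely that truncation arguments can remove it for $R$ (see \cite[Sec.~2]{LS}). The exponential law was treated by Stinson \cite{St}, who constructed regular solutions for short times. To our knowledge, global existence with the logarithmic potential and any of the laws \eqref{R1}--\eqref{R3} has remained open, as has every form of current control. The purpose of this paper is to solve this problem.

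There are two obstacles. First, the boundary flux is merely integrable, so the duality between $H^1(\Omega)$ and its dual, on which \cite{LS} is based, is lost. We identify the flux instead by proving that the traces of the approximating chemical potentials converge in measure. Second, \eqref{balance} controls $\nabla\mu$ but not the mean of $\mu$. For singular potentials the mean is normally recovered from the Miranville--Zelik inequality \cite{MZ}, provided that the mean of $\ph$ stays away from $0$ and $1$. Here no such information is available, and it is false in a complete charging cycle.

Our starting point is an idea of Grasselli, Scarpa and Signori \cite{GSS} (see also \cite{GSS2}). They start Cahn--Hilliard equations with a bounded volume source from a pure phase, by tracking how the constants in the Miranville--Zelik inequality degenerate with the mean. Their argument also uses a preliminary bound on the distance between $\ph(t)$ and the initial pure phase. That bound has no counterpart here, since the source involves $\mu$ and pure phases may be approached at positive times. We replace it by exploiting the gradient energy. We then transfer information to the boundary through an $L^1(\Gamma)$-estimate of $\beta(\ph)$, whose proof localizes a device of Brezis and Kinderlehrer \cite{BK}. The two estimates fit together: near a pure phase, either the dissipation in the bulk dominates the mean of $\mu$, or the reaction is active on half of the surface and the dissipation there does.

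The results are stated in Section~\ref{SEC:MAIN}, and the two main existence theorems are proved in Section~\ref{SEC:EX}. Sections~\ref{SEC:WS} and~\ref{SEC:DEG} deal with weak-strong uniqueness and with the degenerate mobility. In Section~\ref{SEC:APP} the assumptions are checked for the models above. The elliptic estimates are proved in Appendix~\ref{APP}.

Three questions are left open. We do not prove uniqueness within the class of weak solutions. For the law $R_3$ we need finite, though arbitrarily large, voltage cut-offs. Finally, for the degenerate mobility we do not exclude that part of the surface becomes empty or saturated.

\section{Notation and main results}\label{SEC:MAIN}

\subsection{Notation}

We set
\[
H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad W:=\{u\in H^2(\Omega):\dn u=0\},\quad X:=V\cap C^0(\overline\Omega).
\]
The inner product and the norm of $H$ are denoted by $(\cdot,\cdot)$ and $\norma{\cdot}$, and $u_\Omega$ is the mean of $u$ over $\Omega$. A function and its trace share the same symbol. We write $Q_t:=\Omega\times(0,t)$, $\Sigma_t:=\Gamma\times(0,t)$, and
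\[
\rho(s):=\min\{s,1-s\},\qquad s\in[0,1].
\]
Recall that $W$ embeds compactly in $X$ and that $\norma{\nabla u}_V\le C\norma{\Delta u}$ for $u\in W$.

Since $\beta'(s)=1/(s(1-s))\ge4$, the theory of maximal monotone operators (see, e.g., \cite{Sho}) gives the following. For $\kappa\ge0$ and $g\in H$ there is a unique $\phi\in W$ with $0<\phi<1$ almost everywhere such that
\begin{equation}\label{ell}
-\Delta\phi+\beta(\phi)+\kappa\phi=g,
\end{equation}
and $g\mapsto\phi$ is Lipschitz continuous from $H$ to $V$. Since $\Psi$ is convex and nonpositive, we also have
\begin{equation}\label{conv}
\beta(s)(s-z)\ge\Psi(s)-\Psi(z)\ge\Psi(s)\qquad\forall\,s\in(0,1),\ z\in[0,1].
\end{equation}

\subsection{Existence of global weak solutions}

Our general assumptions are as follows.
\begin{enumerate}[label={\bf A\arabic*},ref={\bf A\arabic*}]
\item\label{A1} $\omega\in\erre$, and $K$ is a bounded symmetric operator on $H$ which maps $V$ boundedly into $V$. We set $\kappa:=\norma{K}_{\mathcal L(H)}$.
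\item\label{A2} $m\in C^0([0,1])$ and $m\ge m_0>0$.
\item\label{A3} $R\in C^0([0,1]\times\erre^2)$ is strictly increasing in $v$ when $s\in(0,1)$, and there is $C_0\ge0$ such that $R(s,\mu,v)(v-\mu)\ge-C_0$ everywhere.
\item\label{A4} $\ph_0\in V$ with $0\le\ph_0\le1$, and $I\in L^\infty(0,T)$.
\end{enumerate}
In addition, we work in one of two regimes.
\begin{enumerate}
\item[{\bf (B)}] \emph{Bounded voltage.} We have $v_\pm\in L^\infty(0,T)$ and $v_-\le v_+$. For every $L>0$ there is $\delta\in(0,1)$ such that
\[
R(s,\mu,v)\sign(v-\mu)\ge\delta\qquad\text{if}\quad 0<\rho(s)\le\delta,\quad|\mu-\beta(s)|\le L,\quad|v|\le L.
\]
\item[{\bf (G)}] \emph{Galvanostatic control.} We have $v_\pm=\pm\infty$. For every $L>0$ the function $R$ is bounded on $\{|v-\mu|\le L\}$, and there is $C_L\ge2$ such that
\[
R(s,\mu,v)\sign v\ge L\qquad\text{if}\quad s\in(0,1),\quad|v|\ge C_L(1+|\mu|+|\beta(s)|).
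\]
\end{enumerate}
The condition in {\bf (B)} says that a nearly empty surface absorbs lithium and a nearly full one releases it. The conditions in {\bf (G)} say that the exchange current is bounded and that large voltages produce large currents. The growth of $R$ in the overpotential $v-\mu$ is not restricted. The laws $R_1,R_2,R_3$ are admissible in regime {\bf (B)}, and $R_1,R_2$ are admissible in regime {\bf (G)}; see Subsection~\ref{SEC:LAWS}.

The basic tool is the next result, whose proof is postponed to Appendix~\ref{APP}.

\begin{proposition}\label{PROP}
Let $f\in V$ and $\phi\in W$ satisfy $0<\phi<1$ and $-\Delta\phi+\beta(\phi)=f$ almost everywhere in $\Omega$. Set $\rho:=\rho(\phi_\Omega)$ and $G:=1+\norma{\nabla f}$. Then $0<\phi<1$ almost everywhere on $\Gamma$ and, with $C$ depending only on $\Omega$,
\begin{align}
\label{Pa}\norma{\Delta\phi}^2+\iO\beta'(\phi)|\nabla\phi|^2&\le\iO\nabla f\cdot\nabla\phi,\\
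\label{Pb}\norma{\nabla\phi}^2+\rho\,\norma{\beta(\phi)}_{L^1(\Omega)}&\le C\min\big\{G,\ \rho^{8/9}G^{10/9}\big\},\\
\label{Pc}\norma{f-\beta(\phi)}_{L^1(\Gamma)}&\le C\norma{\nabla f}^{3/4}\norma{\nabla\phi}^{1/4}.
\end{align}
\end{proposition}

\begin{definition}\label{DEF}
A triple $(\ph,\mu,v)$ is a weak solution to \eqref{S1}--\eqref{S4}, \eqref{control} if the following hold.
\begin{enumerate}[label=\rm(\roman*)]
\item $\ph\in C^0([0,T];H)\cap L^\infty(0,T;V)\cap L^2(0,T;W)$, $\ph(0)=\ph_0$, and $0<\ph<1$ almost everywhere in $Q$ and on $\Sigma$.
\item $\mu:(0,T)\to V$ and $v:(0,T)\to\erre$ are measurable. With
\begin{equation}\label{fluxes}
F:=m(\ph)\nabla\mu,\qquad \xi:=R(\ph,\mu,v),
\end{equation}
and $J:=\iG\xi$, we have $F\in L^2(Q)^d$, $\ \xi,\ \xi(v-\mu)\in L^1(\Sigma)$, and $vJ\in L^1(0,T)$.
\item Equation \eqref{S2} holds almost everywhere in $Q$, and \eqref{control} holds almost everywhere in $(0,T)$.
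\item For every $t\in[0,T]$ and every $\zeta\in C^1([0,T];X)$,
\begin{gather}
\label{weak}(\ph(t),\zeta(t))-(\ph(0),\zeta(0))=\int_{Q_t}(\ph\,\dt\zeta-F\cdot\nabla\zeta)+\int_{\Sigma_t}\xi\zeta,\\
\label{energy}E(\ph(t))+\int_{Q_t}m(\ph)|\nabla\mu|^2+\int_{\Sigma_t}\xi(v-\mu)\le E(\ph_0)+\int_0^tvJ.
\end{gather}
\end{enumerate}
\end{definition}

The following two theorems are our main results.

\begin{theorem}[Bounded voltage]\label{THM:B}
Assume \ref{A1}--\ref{A4} and {\bf (B)}. Then there exists a weak solution on $[0,T]$ with $\mu\in L^1(0,T;V)$. If $R=R_1$, then $\mu\in L^2(0,T;V)$.
\end{theorem}

\begin{theorem}[Galvanostatic control]\label{THM:G}
Assume \ref{A1}--\ref{A4} and {\bf (G)}, and define the state of charge
\[
y(t):=(\ph_0)_\Omega+\frac1{|\Omega|}\int_0^tI.
\]
\begin{enumerate}[label=\rm(\alph*)]
\item If $0<y<1$ almost everywhere and $h:=|I|\rho(y)^{-1/9}\in L^{9/4}(0,T)$, then there exists a weak solution on $[0,T]$.
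\item Suppose that $I$ changes sign finitely many times. Then a weak solution exists if and only if $0<y<1$ almost everywhere in $(0,T)$.
\item Suppose that $0\le y\le1$ and $\rho(y(t))\ge c\dist(t,\mathcal Z)$ for some $c>0$ and some nonempty finite set $\mathcal Z$. Then there exists a weak solution with $v\in L^1(0,T)$ and $\mu\in L^p(0,T;V)$ for every $p\in[1,3/2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The choices $\ph_0\equiv0$ and $\ph_0\equiv1$ are allowed. By Definition~\ref{DEF}, the times at which the particle is in a pure phase form a closed null set, so the solution cannot remain there. By \eqref{Pb}, $\mu$ is locally square integrable with values in $V$ outside this set. A null set of exceptional times also occurs in the theory of electrolytes of \cite{DDGG}. Part {\rm(c)} applies to any finite number of constant-current cycles between the completely empty and the completely full particle.
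\end{remark}

\subsection{On weak-strong uniqueness and degenerate mobility}

The first result of this subsection shows that weak solutions are global continuations of smooth ones.

\begin{theorem}\label{THM:WS}
Assume \ref{A1}--\ref{A4} and let $v=v_-=v_+\in L^\infty(0,T)$. Suppose that $m$ is Lipschitz continuous, that $R\in C^1((0,1)\times\erre^2)$, and that $\partial_\mu R$ is nonpositive and bounded on bounded sets. Let $(\hph,\hmu,v)$ be a weak solution such that
\[
\hph\in C^1([0,T];W),\qquad\hmu\in C^1([0,T];C^1(\overline\Omega)),\qquad0<\hph<1\quad\text{in }\overline Q.
\]
Then every weak solution with the same initial datum coincides with it.
\end{theorem}

The second concerns the mobility $m(s)=s(1-s)$ adopted in \cite{ZB}. As is customary for degenerate fourth-order equations (cf.~\cite{BF,EG,DD}), the constitutive relations are imposed where the mobility is positive.

\begin{theorem}\label{THM:DEG}
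Let $m(s)=s(1-s)$. Assume \ref{A1}, \ref{A3}, \ref{A4} and {\bf (B)} with $v=v_-=v_+$. Then there exists
\[
\ph\in C^0([0,T];H)\cap L^\infty(0,T;V)\cap L^2(0,T;W),\qquad0\le\ph\le1,\qquad\ph(0)=\ph_0,
\]
with the following properties. For almost every $t$, the function $\mu(t)$ defined by \eqref{S2} is of class $H^1$ near every point of the relatively open set $\{x\in\overline\Omega:0<\ph(x,t)<1\}$. Define $F$ and $\xi$ by \eqref{fluxes} where $0<\ph<1$ and by zero elsewhere. Then $F\in L^2(Q)^d$, $\xi\in L^1(\Sigma)$, and \eqref{weak} holds. If $C_0=0$, then \eqref{energy} holds as well, with the dissipation integrals restricted to $\{0<\ph<1\}$.
\end{theorem}

\begin{remark}
This notion of solution is weaker than Definition~\ref{DEF}. In particular, as in \cite{EG}, it admits the pure phases as stationary solutions.
\end{remark}

\section{Proof of Theorems~\ref{THM:B} and~\ref{THM:G}}\label{SEC:EX}

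We treat the two theorems together. We discretize in time and truncate $R$, but we leave $\beta$ untouched, so that Proposition~\ref{PROP} applies at each step. In regime {\bf (G)} the proposition is needed to bound the electrical work $vJ$ in the energy estimate. In regime {\bf (B)} it is needed to keep the solution from resting in a pure phase. After that we prove that $\mu$ and $v$ converge in measure on $\Sigma$, which identifies the boundary flux.

\subsection{The approximating problem}

Let $\tau=T/N<1/2$ and $t_n:=n\tau$, and let $[g]_n$ be the mean of a function $g$ over $(t_{n-1},t_n)$. We set
\begin{gather*}
\ph^0:=\tau+(1-2\tau)\ph_0,\qquad I^n:=(1-2\tau)[I]_n,\qquad v^n_\pm:=[v_\pm]_n,\qquad\mathcal I^n:=[v_-^n,v_+^n]\cap\erre,\\
R_\tau(s,\mu,v):=\max\big\{-\tau^{-1},\min\{R(s,\mu,v),\tau^{-1}\}\big\}+\tau(v-\mu).
\end{gather*}
Observe that $R_\tau(s,\mu,v)(v-\mu)\ge-C_0$. In regime {\bf (G)} we assume the hypotheses of Theorem~\ref{THM:G}(a), and we put $y_n:=\tau+(1-2\tau)y(t_n)$. Then $\rho(y_n)\ge\max\{\tau,\rho(y(t_n))\}$. As $y$ is Lipschitz continuous, this yields
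\begin{equation}\label{yn}
\rho(y(t))\le C\rho(y_n)\quad\forall\,t\in[t_{n-1},t_n],\qquad\text{whence}\qquad|I^n|\rho(y_n)^{-1/9}\le C[h]_n.
\end{equation}

For $n=1,\dots,N$ we look for $(\ph^n,\mu^n,v^n)\in W\times V\times\mathcal I^n$, with $0<\ph^n<1$ almost everywhere, such that
\begin{alignat}{2}
\label{D1}&\frac1\tau(\ph^n-\ph^{n-1},\zeta)+\iO m(\ph^{n-1})\nabla\mu^n\cdot\nabla\zeta=\iG\xi^n\zeta&&\qquad\forall\,\zeta\in V,\\
\label{D2}&\mu^n=-\Delta\ph^n+\beta(\ph^n)+\Pi\ph^{n-1}+\kappa(\ph^n-\ph^{n-1})&&\qquad\text{in }\Omega,\\
\label{D3}&(J^n-I^n)(z-v^n)\ge0&&\qquad\forall\,z\in\mathcal I^n,
\end{alignat}
where $\xi^n:=R_\tau(\ph^n,\mu^n,v^n)$ and $J^n:=\iG\xi^n$. In regime {\bf (G)}, condition \eqref{D3} means that $J^n=I^n$, so $(\ph^n)_\Omega=y_n$ by induction.

\begin{lemma}
Problem \eqref{D1}--\eqref{D3} has a solution for every $n$.
\end{lemma}

\begin{proof}
We use the theorem of Brezis on variational inequalities (see \cite[Sec.~II.2]{Sho}). Let $\mathcal A$ be a bounded pseudomonotone operator from a separable reflexive Banach space to its dual, and let $\mathcal C$ be a closed convex set. Suppose that, for some $x_0\in\mathcal C$, we have $\langle\mathcal Ax,x-x_0\rangle>0$ for all $x\in\mathcal C$ of large norm. Then there is $x\in\mathcal C$ with $\langle\mathcal Ax,x'-x\rangle\ge0$ for all $x'\in\mathcal C$.

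In this proof the constants may depend on $\tau$ and $n$. For $\mu\in H$, let $\mathcal S\mu$ be the function $\ph^n$ determined by \eqref{D2} with $\mu^n=\mu$, see \eqref{ell}. On $V\times\erre$ define
\begin{align*}
\langle\mathcal A(\mu,v),(\zeta,z)\rangle&:=\frac1\tau(\mathcal S\mu-\ph^{n-1},\zeta)+\iO m(\ph^{n-1})\nabla\mu\cdot\nabla\zeta\\
&\qquad+\iG R_\tau(\mathcal S\mu,\mu,v)(z-\zeta)-I^nz.
\end{align*}
The variational inequality on $\mathcal C:=V\times\mathcal I^n$ is exactly \eqref{D1}--\eqref{D3}. The gradient term and the linear part of $R_\tau$ define a bounded, linear, monotone operator. The remaining terms map weakly convergent sequences to strongly convergent ones, because the embedding $V\subset H$ and the trace $V\to L^2(\Gamma)$ are compact. Hence $\mathcal A$ is bounded and pseudomonotone.

To check coercivity, put $\Lambda^2:=m_0\norma{\nabla\mu}^2+\tau\norma{v-\mu}_{L^2(\Gamma)}^2$ and note that
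\[
\norma{\mu-\mu_\Omega}_V+|v-\mu_\Omega|\le C\Lambda.
\]
In regime {\bf (B)} the interval $\mathcal I^n$ is bounded, so $\norma{\mu}_V\le C(1+\Lambda)$ on $\mathcal C$. For any fixed $z_0\in\mathcal I^n$ we get $\langle\mathcal A(\mu,v),(\mu,v-z_0)\rangle\ge\Lambda^2-C(1+\Lambda)$, which suffices.

In regime {\bf (G)} we test \eqref{D2} by $\mathcal S\mu-z$ with $z\in\{0,1\}$ and use \eqref{conv}. This gives $(\mu,\mathcal S\mu)\ge|\Omega|(\mu_\Omega)^+-C$. Since $y_{n-1}+\tau I^n/|\Omega|=y_n$, we find
\begin{align*}
\langle\mathcal A(\mu,v),(\mu,v)\rangle&\ge\frac{|\Omega|}\tau\big((\mu_\Omega)^+-y_n\mu_\Omega\big)+\Lambda^2-C(1+\Lambda)\\
&\ge\frac{|\Omega|}{\tau}\rho(y_n)|\mu_\Omega|+\Lambda^2-C(1+\Lambda),
\end{align*}
and the right-hand side diverges with the norm of $(\mu,v)$.
\end{proof}

\subsection{Preliminary estimates}

From now on, constants are independent of $\tau$ and $n$. We set
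\[
\rho_n:=\rho((\ph^n)_\Omega),\quad G_n:=1+\norma{\nabla\mu^n}+\norma{\ph^n}_V+\norma{\ph^{n-1}}_V,\quad D_n:=\iG|\xi^n||v^n-\mu^n|.
\]
Proposition~\ref{PROP} applies to $\ph^n$ and $f^n:=\mu^n-\Pi\ph^{n-1}-\kappa(\ph^n-\ph^{n-1})$. By \ref{A1} we have $\norma{\nabla f^n}+\norma{\mu^n-f^n}_V\le CG_n$. Thus \eqref{Pa} and \eqref{Pc} give
\begin{equation}\label{lap}
\norma{\Delta\ph^n}+\norma{\mu^n-\beta(\ph^n)}_{L^1(\Gamma)}\le CG_n.
\end{equation}
Since $f^n$ and $\beta(\ph^n)$ have the same mean, \eqref{Pb}, \eqref{lap} and the Poincar\'e inequality lead to
\begin{equation}\label{mu}
\norma{\mu^n}_V+\norma{\beta(\ph^n)}+\norma{\beta(\ph^n)}_{L^1(\Gamma)}\le C\min\big\{\rho_n^{-1}G_n,\ \rho_n^{-1/9}G_n^{10/9}\big\}.
\end{equation}

Next, fix $\eps>0$. In both regimes $\xi^n$ is uniformly bounded on the part of $\Gamma$ where $|v^n-\mu^n|\le1/\eps$. In regime {\bf (B)} this follows from the continuity of $R$, and in regime {\bf (G)} it is assumed. Therefore
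\begin{equation}\label{UI}
|\xi^n|\le\eps|\xi^n||v^n-\mu^n|+C_\eps\qquad\text{on }\Gamma.
\end{equation}

Finally, we estimate the voltage in regime {\bf (G)}. Let $L>0$ and $\tau\le1/L$. If $|v|\ge C_L(1+|\mu|+|\beta(s)|)$, then $v-\mu$ has the sign of $v$, $|v-\mu|\ge|v|/2$, and $|R_\tau(s,\mu,v)|\ge L$. Consequently
\[
|v^n|\le\frac2L|\xi^n||v^n-\mu^n|+C_L\big(1+|\mu^n|+|\beta(\ph^n)|\big)\qquad\text{a.e.\ on }\Gamma.
\]
We integrate over $\Gamma$ and use \eqref{mu}. For every $\eps>0$, and for $\tau$ small depending on $\eps$, we obtain
\begin{equation}\label{volt}
|v^n|\le\eps D_n+C_\eps\,\rho_n^{-1/9}G_n^{10/9}.
\end{equation}

\subsection{Energy estimate}

The convexity of $\Psi$ and the choice of $\kappa$ imply $E(\ph^n)-E(\ph^{n-1})\le(\mu^n,\ph^n-\ph^{n-1})$. Taking $\zeta=\mu^n$ in \eqref{D1} and summing, we get, for $k=1,\dots,N$,
\begin{equation}\label{Den}
E(\ph^k)+\tau\sum_{n=1}^k\Big(\iO m(\ph^{n-1})|\nabla\mu^n|^2+\iG\xi^n(v^n-\mu^n)\Big)\le E(\ph^0)+\tau\sum_{n=1}^kv^nJ^n.
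\end{equation}
Here $E(\ph^k)\ge\frac12\norma{\ph^k}_V^2-C$, the boundary integral is at least $D_n-2C_0|\Gamma|$, and $E(\ph^0)\to E(\ph_0)$ as $\tau\to0$. Hence
\[
Y:=\max_{0\le k\le N}\norma{\ph^k}_V^2+\tau\sum_{n=1}^N(G_n^2+D_n)\le C+C\tau\sum_{n=1}^N|v^nJ^n|.
\]
In regime {\bf (B)}, \eqref{UI} gives $|v^nJ^n|\le\eps D_n+C_\eps$ for every $\eps>0$. In regime {\bf (G)} we have $J^n=I^n$ and $\rho_n=\rho(y_n)$. Then \eqref{volt}, \eqref{yn} and the boundedness of $I$ give, for every $\eps>0$ and small $\tau$,
\begin{equation}\label{work}
|v^nJ^n|\le\eps D_n+C_\eps[h]_nG_n^{10/9}.
\end{equation}
By the H\"older inequality with exponents $9/4$ and $9/5$, in both regimes we arrive at $\tau\sum_n|v^nJ^n|\le\eps Y+C_\eps(1+Y^{5/9})$. Choosing $\eps$ small, we conclude that, for all small $\tau$,
\begin{equation}\label{bound}
\max_{0\le k\le N}\norma{\ph^k}_V^2+\tau\sum_{n=1}^N(G_n^2+D_n)\le C.
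\end{equation}

\subsection{Estimating the chemical potential}

In regime {\bf (G)} the mean of $\ph^n$ is known in advance. In regime {\bf (B)} it is not, and the next lemma takes the place of this information.

\begin{lemma}\label{LEM:MU}
In regime {\bf (B)} we have $\norma{\mu^n}_V\le C(G_n^2+D_n)$ for $n=1,\dots,N$.
\end{lemma}

\begin{proof}
Let $\eta\in(0,1]$ be a constant to be chosen below. If $\rho_n\ge\eta G_n^{-8}$, then \eqref{mu} gives $\norma{\mu^n}_V\le C\eta^{-1/9}G_n^2$.

Suppose instead that $\rho_n<\eta G_n^{-8}$. Then \eqref{Pb} yields
\[
\norma{\nabla\ph^n}\le C\rho_n^{4/9}G_n^{5/9}\le C\eta^{4/9}G_n^{-3}.
\]
When this is inserted in \eqref{Pc}, the powers of $G_n$ cancel. Moreover, $\norma{\mu^n-f^n}_V\le C$ by \eqref{bound}, and $\rho(\ph^n)\le\rho_n+|\ph^n-(\ph^n)_\Omega|$. Hence
\[
\norma{\mu^n-\beta(\ph^n)}_{L^1(\Gamma)}\le C_1,\qquad\norma{\rho(\ph^n)}_{L^1(\Gamma)}\le C_1\eta^{4/9},
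\]
with $C_1$ independent of $\eta$. Fix $L\ge\max\{4C_1/|\Gamma|,\norma{v_\pm}_{L^\infty(0,T)}\}$, take the corresponding $\delta$ from {\bf (B)}, and choose $\eta$ so that $C_1\eta^{4/9}\le\delta|\Gamma|/4$. By the Chebyshev inequality, the set
\[
\Gamma_n:=\{x\in\Gamma:\ 0<\rho(\ph^n)\le\delta,\ |\mu^n-\beta(\ph^n)|\le L\}
\]
has measure at least $|\Gamma|/2$. On this set $|\xi^n|\ge\delta$, because both terms in $R_\tau$ have the sign of $v^n-\mu^n$. It follows that
\[
\frac{|\Gamma|}2|(\mu^n)_\Omega|\le\int_{\Gamma_n}|\mu^n|+\iG|\mu^n-(\mu^n)_\Omega|\le\frac{D_n}\delta+L|\Gamma|+CG_n,
\]
which proves the claim in the second case too.
\end{proof}

\subsection{Passing to the limit}\label{SEC:LIM}

Let $\ph_\tau$, $\underline\ph_\tau$, $\mu_\tau$, $v_\tau$, $\xi_\tau$, $J_\tau$, $I_\tau$, $v_{\pm,\tau}$ be the functions equal to $\ph^n$, $\ph^{n-1}$, $\mu^n$, $v^n$, $\xi^n$, $J^n$, $I^n$, $v_\pm^n$ on $(t_{n-1},t_n]$. Let $\widetilde\ph_\tau$ be the piecewise affine interpolant of the $\ph^n$. We let $\tau\to0$ and do not relabel subsequences. Clearly $I_\tau\to I$ in $L^1(0,T)$, and in regime {\bf (B)} also $v_{\pm,\tau}\to v_\pm$ in $L^1(0,T)$.

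\medskip\noindent
{\sc Step 1: the phase variable.}
By \eqref{UI} and \eqref{bound}, the family $\{\xi_\tau\}$ is uniformly integrable on $\Sigma$. From \eqref{D1} we have
\[
\norma{\dt\widetilde\ph_\tau}_{X^*}\le C\big(\norma{\nabla\mu_\tau}+\norma{\xi_\tau}_{L^1(\Gamma)}\big),
\]
so $\{\widetilde\ph_\tau\}$ is equicontinuous with values in $X^*$. Being bounded in $V$, it is also equicontinuous with values in $H$, by Ehrling's lemma. The Arzel\`a--Ascoli theorem, \eqref{lap}, \eqref{bound} and interpolation provide $\ph\in C^0([0,T];H)\cap L^\infty(0,T;V)\cap L^2(0,T;W)$, with $\ph(0)=\ph_0$, such that
\[
\widetilde\ph_\tau,\ \ph_\tau,\ \underline\ph_\tau\to\ph\quad\text{in $H$, uniformly in time},\qquad\ph_\tau\to\ph\quad\text{in }L^2(0,T;V).
\]
We may assume that $\ph_\tau\to\ph$ almost everywhere in $Q$ and on $\Sigma$.

We claim that $0<\ph_\Omega<1$ almost everywhere in $(0,T)$. In regime {\bf (G)} this holds because $\ph_\Omega=y$. In regime {\bf (B)}, Lemma~\ref{LEM:MU}, \eqref{D2}, \eqref{lap} and \eqref{bound} show that $\beta(\ph_\tau)$ is bounded in $L^1(Q)$, and the claim follows from Fatou's lemma. Thus, as $\delta\searrow0$, the sets
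\[
O_\delta:=\{t\in(0,T):\rho(\ph_\Omega(t))>\delta\}
\]
exhaust $(0,T)$ up to a null set.

\medskip\noindent
{\sc Step 2: the chemical potential.}
Fix $\delta>0$. For small $\tau$ we have $\rho((\ph_\tau)_\Omega)\ge\delta/2$ on $O_\delta$. By \eqref{mu}, $\mu_\tau$ is bounded in $L^2(O_\delta;V)$ and $\beta(\ph_\tau)$ is bounded in $L^2(O_\delta;H)$. Hence $0<\ph<1$ almost everywhere in $\Omega\times O_\delta$ and, by Vitali's theorem, $\beta(\ph_\tau)\to\beta(\ph)$ in $L^{3/2}(\Omega\times O_\delta)$. Furthermore, $\Delta\ph_\tau\to\Delta\ph$ in $L^2(0,T;V^*)$, and $L^{3/2}(\Omega)\subset V^*$. If we define $\mu$ by \eqref{S2}, then \eqref{D2} shows that
\[
\mu_\tau\to\mu\quad\text{strongly in }L^{3/2}(O_\delta;V^*)\text{ and weakly in }L^2(O_\delta;V).
\]
Since the trace operator is compact, for every $\lambda>0$ there is $C_\lambda$ such that
\[
\norma{u}_{L^2(\Gamma)}\le\lambda\norma{u}_V+C_\lambda\norma{u}_{V^*}\qquad\forall\,u\in V.
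\]
Therefore $\mu_\tau\to\mu$ in $L^{3/2}(O_\delta;L^2(\Gamma))$. As $\delta$ is arbitrary, we obtain
\[
\mu_\tau\to\mu\quad\text{in measure on }\Sigma,\qquad\nabla\mu_\tau\rightharpoonup\nabla\mu\quad\text{in }L^2(Q)^d.
\]
Proposition~\ref{PROP}, applied to \eqref{S2} at almost every time, gives $0<\ph<1$ almost everywhere on $\Sigma$.

\medskip\noindent
{\sc Step 3: the voltage.}
The functions $v_\tau$ are bounded in $L^1(O_\delta)$ for each $\delta$; in regime {\bf (G)} this follows from \eqref{volt}. Combined with the previous steps, this has the following consequence. For every $\theta>0$ there is a compact box $\mathcal B_\theta\subset(0,1)\times\erre^2$ such that, for small $\tau$,
\begin{equation}\label{tight}
(\ph_\tau,\mu_\tau,v_\tau)\in\mathcal B_\theta\quad\text{on $\Sigma$, outside a set of measure at most }\theta/3.
\end{equation}

We show that $\{v_\tau\}$ is a Cauchy sequence in measure. Otherwise, there are $\eps>0$ and $\tau_k,\sigma_k\to0$ such that the sets $\{v_{\tau_k}\ge v_{\sigma_k}+\eps\}$ have measure at least $2\eps$. In regime {\bf (B)} we remove from them the times at which $|v_{\pm,\tau_k}-v_{\pm,\sigma_k}|\ge\eps$ for one of the two signs. For large $k$ the remaining sets $B_k$ have measure at least $\eps$, and on $B_k$ we have $v_{\tau_k}>v_{-,\tau_k}$ and $v_{\sigma_k}<v_{+,\sigma_k}$. By \eqref{D3}, $J_{\tau_k}\le I_{\tau_k}$ and $J_{\sigma_k}\ge I_{\sigma_k}$ there. Setting $g_k:=\xi_{\tau_k}-\xi_{\sigma_k}$ and $S_k:=\Gamma\times B_k$, we deduce that
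\begin{equation}\label{contra}
\int_{S_k}g_k\le\norma{I_{\tau_k}-I_{\sigma_k}}_{L^1(0,T)}\to0.
\end{equation}
On the other hand, by \ref{A3} and compactness, there is $\gamma(\theta)>0$ such that
\[
R(s,\mu,z)-R(s,\mu,z')\ge2\gamma(\theta)\qquad\text{if }(s,\mu,z),(s,\mu,z')\in\mathcal B_\theta\text{ and }z\ge z'+\eps.
\]
On $\mathcal B_\theta$ the function $R$ is uniformly continuous and $R_\tau\to R$ uniformly. Moreover, $\ph_{\tau_k}-\ph_{\sigma_k}$ and $\mu_{\tau_k}-\mu_{\sigma_k}$ tend to zero in measure on $\Sigma$. By \eqref{tight}, for large $k$ we thus have $g_k\ge\gamma(\theta)$ on $S_k$, outside a set of measure at most $\theta$. Since $\theta$ is arbitrary and $\{g_k\}$ is uniformly integrable, $\int_{S_k}g_k^-\to0$. Taking $\theta=\eps|\Gamma|/2$, we also see that $\int_{S_k}g_k^+\ge\theta\gamma(\theta)$ for large $k$. This contradicts \eqref{contra}.

\medskip\noindent
{\sc Step 4: conclusion.}
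We may now assume that $v_\tau\to v$ almost everywhere in $(0,T)$ and $\mu_\tau\to\mu$ almost everywhere on $\Sigma$. Vitali's theorem gives
\[
\xi_\tau\to\xi=R(\ph,\mu,v)\quad\text{in }L^1(\Sigma),\qquad J_\tau\to J\quad\text{in }L^1(0,T).
\]
Thus \eqref{weak} follows from \eqref{D1}. Condition \eqref{control} follows from \eqref{D3}, along a subsequence for which all the quantities involved converge almost everywhere. The family $\{v_\tau J_\tau\}$ is uniformly integrable. This is clear in regime {\bf (B)}. In regime {\bf (G)} it follows from \eqref{work} and \eqref{bound}, because the step functions with values $[h]_n$ converge to $h$ in $L^{9/4}(0,T)$. Hence $v_\tau J_\tau\to vJ$ in $L^1(0,T)$. Fatou's lemma and \eqref{bound} give $\xi(v-\mu)\in L^1(\Sigma)$. Finally, \eqref{energy} follows from \eqref{Den} by weak lower semicontinuity and Fatou's lemma, since $\xi_\tau(v_\tau-\mu_\tau)\ge-C_0$. Therefore $(\ph,\mu,v)$ is a weak solution.

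In regime {\bf (B)}, Lemma~\ref{LEM:MU} bounds $\norma{\mu}_{L^1(O_\delta;V)}$ independently of $\delta$, so $\mu\in L^1(0,T;V)$. If $R=R_1$, then
\[
|\mu|\le|\mu-\beta(\ph)|+C\big(1+|\xi||v-\mu|\big)^{1/2}\qquad\text{a.e.\ on }\Sigma.
\]
Indeed, the first term suffices where $\mu\ge0$ and $\ph\le1/2$, while elsewhere $|R_1|\ge|\mu|$ as soon as $|\mu|$ is large. Integrating over $\Gamma$ and using \eqref{Pc}, we find $\mu\in L^2(0,T;L^1(\Gamma))$. Together with $\nabla\mu\in L^2(Q)^d$, this gives $\mu\in L^2(0,T;V)$, and Theorem~\ref{THM:B} is proved.

Part (a) of Theorem~\ref{THM:G} is proved as well. In part (b), necessity follows from Definition~\ref{DEF}(i), since \eqref{weak} with $\zeta=1$ gives $\ph_\Omega=y$. For sufficiency, split $[0,T]$ into finitely many intervals on which $y$ is monotone. On each of them
\[
\int h^{9/4}\le C\int|y'|\rho(y)^{-1/4}\le C\int_0^1\rho(s)^{-1/4}\,ds<\infty,
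\]
so (a) applies. In part (c) we have $\rho(y)^{-1/9}\in L^q(0,T)$ for all $q<9$, so (a) applies again. By \eqref{yn}, \eqref{bound} and the H\"older inequality, the step functions with values $\rho_n^{-1/9}G_n^{10/9}$ are bounded in $L^p(0,T)$ whenever $1\ge1/p>1/9+5/9$. The stated integrability of $\mu$ and $v$ then follows from \eqref{mu} and \eqref{volt}.\qed

\section{Proof of Theorem~\ref{THM:WS}}\label{SEC:WS}

We begin with a chain rule, which is also used in the next section.

\begin{lemma}\label{LEM:CHAIN}
Let $u\in C^0([0,T];H)\cap L^2(0,T;W)\cap L^\infty(Q)$ satisfy \eqref{weak}, in place of $\ph$, for some $F\in L^2(Q)^d$ and $\xi\in L^1(\Sigma)$. Then, for all $g\in C^2(\erre)$, $\zeta\in C^1(\overline Q)$ and $t\in[0,T]$,
\[
\iO g(u)\zeta\,\Big|_0^t=\int_{Q_t}\big(g(u)\dt\zeta-F\cdot\nabla(g'(u)\zeta)\big)+\int_{\Sigma_t}\xi g'(u)\zeta.
\]
\end{lemma}

\begin{proof}
The Steklov averages $u^\lambda(t):=\lambda^{-1}\int_t^{t+\lambda}u$ satisfy $(\dt u^\lambda,w)=-\iO F^\lambda\cdot\nabla w+\iG\xi^\lambda w$ for all $w\in X$. We take $w=g'(u^\lambda)\zeta$ and integrate in time. Along a sequence $\lambda\to0$, we have $g'(u^\lambda)\to g'(u)$ in $L^2(0,t;V)$ and boundedly almost everywhere on $\Sigma_t$, while $F^\lambda\to F$ in $L^2$ and $\xi^\lambda\to\xi$ in $L^1$. This gives the claim for $t<T$, and the case $t=T$ follows by continuity.
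\end{proof}

We use the relative energy method (see, e.g., \cite{LRS} for weak-strong uniqueness in another Cahn--Hilliard system with singular potential). Let $(\ph,\mu,v)$ be a weak solution with $\ph(0)=\hph(0)$, let $\widehat F$ and $\widehat\xi$ be the fluxes of the regular solution, and set
\[
e:=\ph-\hph,\qquad\nu:=\mu-\hmu,\qquad r:=\beta(\ph)-\beta(\hph)-\beta'(\hph)e.
\]
Let $T_*\in(0,T]$ be the largest time such that $\rho(\ph_\Omega)\ge\frac12\min_{\overline Q}\rho(\hph)$ on $[0,T_*]$. By \eqref{Pa} and \eqref{Pb}, both $\norma{\mu}_V$ and $B:=1+\norma{\beta(\ph)}$ belong to $L^2(0,T_*)$. Since $\beta'\ge4$, we have
\[
\mathcal H:=E(\ph)-E(\hph)-(\hmu,e)+\frac\kappa2\norma{e}^2\ge\frac12\norma{e}_V^2.
\]
We combine \eqref{energy}, identity \eqref{weak} with $\zeta=\hmu$, and $\frac d{dt}[(\hmu,\hph)-E(\hph)]=(\dt\hmu,\hph)$. For $t\le T_*$ this gives
\[
\mathcal H(t)-\frac\kappa2\norma{e(t)}^2\le-\int_{Q_t}F\cdot\nabla\nu+\int_{\Sigma_t}\xi\nu-\int_0^t(\dt\hmu,e).
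\]
Differentiating \eqref{S2} for the regular solution, and then testing its evolution equation by $\nu(t)\in V$, we obtain
\begin{align*}
(\dt\hmu,e)&=(\dt\hph,-\Delta e+\beta'(\hph)e+Ke)=(\dt\hph,\nu-r)\\
&=-\iO\widehat F\cdot\nabla\nu+\iG\widehat\xi\nu-(\dt\hph,r).
\end{align*}
Lemma~\ref{LEM:CHAIN}, with $u=e$, $g(s)=\kappa s^2/2$ and $\zeta=1$, then leads to
\begin{equation}\label{rel}
\mathcal H(t)\le-\int_{Q_t}(F-\widehat F)\cdot\nabla(\nu+\kappa e)+\int_{\Sigma_t}(\xi-\widehat\xi)(\nu+\kappa e)+\int_0^t(\dt\hph,r).
\end{equation}

As $m$ is Lipschitz continuous and $\nabla\hmu$ is bounded,
\[
-(F-\widehat F)\cdot\nabla(\nu+\kappa e)\le-\frac{m_0}2|\nabla\nu|^2+C(e^2+|\nabla e|^2).
\]
Since $\hph$ takes values in a compact subset of $(0,1)$, we have $|\beta(\ph)-\beta(\hph)|\le C(1+|\beta(\ph)|)|e|$ and $|r|\le C(1+|\beta(\ph)|)e^2$. Therefore
\[
|\nu_\Omega|\le CB\norma{e},\qquad|(\dt\hph,r)|\le CB\norma{e}_{L^4(\Omega)}^2\le CB\norma{e}_V^2.
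\]
On the boundary we write $\xi-\widehat\xi=a_1+a_2$, where
\[
a_1:=R(\ph,\mu,v)-R(\ph,\hmu,v),\qquad a_2:=R(\ph,\hmu,v)-R(\hph,\hmu,v).
\]
The separation of $\hph$ gives $|a_2|\le C|e|$. Moreover $a_1\nu\le0$, so $a_1(\nu+\kappa e)\le0$ where $|\nu|\ge\kappa|e|$. Elsewhere $|\nu|\le\kappa|e|\le\kappa$, and hence $|a_1|\le C|e|$. It follows that
\[
\iG(\xi-\widehat\xi)(\nu+\kappa e)\le C\iG(e^2+|e||\nu|)\le\frac{m_0}2\norma{\nabla\nu}^2+CB\norma{e}_V^2.
\]
Inserting these bounds in \eqref{rel}, we get $\mathcal H(t)\le C\int_0^tB\mathcal H$. By the Gronwall lemma $e=0$ on $[0,T_*]$, which forces $T_*=T$. Then $\mu=\hmu$ by \eqref{S2}.\qed

\section{Proof of Theorem~\ref{THM:DEG}}\label{SEC:DEG}

For $\eps\in(0,1)$, let $(\ph_\eps,\mu_\eps,v)$ be a solution given by Theorem~\ref{THM:B} for the mobility $m_\eps:=m+\eps$. Denote its boundary flux by $\xi_\eps$ and set $Z_\eps:=m_\eps(\ph_\eps)^{1/2}\nabla\mu_\eps$.

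\medskip\noindent
{\sc Step 1: compactness.}
The pointwise inequality \eqref{UI} also holds for $\xi_\eps$. Together with \eqref{energy}, it shows that $\ph_\eps$ is bounded in $L^\infty(0,T;V)$, that $Z_\eps$ is bounded in $L^2(Q)^d$, and that $\{\xi_\eps\}$ is uniformly integrable. Since $\beta'=1/m$, estimate \eqref{Pa} and the Young inequality give
\[
\norma{\Delta\ph_\eps}^2+\frac12\iO\frac{|\nabla\ph_\eps|^2}{m(\ph_\eps)}\le\frac12\norma{Z_\eps}^2+C\qquad\text{a.e.\ in }(0,T).
\]
We argue as in Step~1 of Subsection~\ref{SEC:LIM}. Along a subsequence, $\ph_\eps\to\ph$ strongly in $C^0([0,T];H)\cap L^2(0,T;V)$ and weakly in $L^2(0,T;W)$, while $Z_\eps\rightharpoonup Z$ in $L^2(Q)^d$ and $\xi_\eps\rightharpoonup\xi$ in $L^1(\Sigma)$. Thus \eqref{weak} holds with this $\xi$ and with $F:=m(\ph)^{1/2}Z$. By Fatou's lemma,
\begin{equation}\label{fisher}
\int_{Q\cap\{0<\ph<1\}}\frac{|\nabla\ph|^2}{m(\ph)}<\infty.
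\end{equation}

\medskip\noindent
{\sc Step 2: the fluxes where $0<\ph<1$.}
Define $\mu$ by \eqref{S2} on this set. Let $\vartheta\in C_c^\infty(0,1)$ and $u_\eps:=\vartheta(\ph_\eps)\mu_\eps$. By \eqref{S2}, the functions $u_\eps$ and $\vartheta'(\ph_\eps)\mu_\eps$ converge weakly in $L^2(Q)$ to $u:=\vartheta(\ph)\mu$ and $\vartheta'(\ph)\mu$, respectively. By interpolation $\nabla\ph_\eps$ is bounded in $L^{10/3}(Q)^d$, so
\[
\nabla u_\eps=\vartheta(\ph_\eps)m_\eps(\ph_\eps)^{-1/2}Z_\eps+\vartheta'(\ph_\eps)\mu_\eps\nabla\ph_\eps
\]
is bounded in $L^{5/4}(Q)^d$. In the limit, $\nabla u=\vartheta(\ph)m(\ph)^{-1/2}Z+\vartheta'(\ph)\mu\nabla\ph$. We apply this with functions $\vartheta$ equal to $1$ on $[1/j,1-1/j]$, for $j\ge3$. As $\ph(t)$ is continuous on $\overline\Omega$ for almost every $t$, we obtain the local regularity of $\mu(t)$, and $Z=m(\ph)^{1/2}\nabla\mu$ on $\{0<\ph<1\}$. Hence $F$ has the required form.

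For $w\in X$ we have
\[
(u_\eps,w)=\iO\vartheta(\ph_\eps)\nabla\ph_\eps\cdot\nabla w+\iO\Big(\vartheta'(\ph_\eps)|\nabla\ph_\eps|^2+\vartheta(\ph_\eps)\big(\beta(\ph_\eps)+\Pi\ph_\eps\big)\Big)w,
\]
so $u_\eps\to u$ strongly in $L^1(0,T;X^*)$. The trace operator from $W^{1,5/4}(\Omega)$ to $L^1(\Gamma)$ is compact, and therefore $\norma{\cdot}_{L^1(\Gamma)}\le\lambda\norma{\cdot}_{W^{1,5/4}(\Omega)}+C_\lambda\norma{\cdot}_{X^*}$ for every $\lambda>0$. It follows that $u_\eps\to u$ in $L^1(\Sigma)$. Consequently $\mu_\eps\to\mu$ in measure on $\Sigma\cap\{0<\ph<1\}$, and $\xi=R(\ph,\mu,v)$ there by Vitali's theorem.

\medskip\noindent
{\sc Step 3: the boundary flux where $\ph\in\{0,1\}$.}
Fix $g\in C^2(\erre)$ with $g'(0)=1$ and $g'=0$ on $[1,\infty)$, and apply Lemma~\ref{LEM:CHAIN} to $\ph$ and $g_\delta(s):=\delta g(s/\delta)$. As $\delta\searrow0$, $g_\delta(\ph)\to0$ uniformly, and $g_\delta'(\ph)$ converges boundedly to the characteristic function of $\{\ph=0\}$, where $F$ vanishes. Since $m(s)\le s$, we also have
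\[
\int_Q|g_\delta''(\ph)F\cdot\nabla\ph|\le C\int_{Q\cap\{0<\ph<\delta\}}|Z|\,\frac{|\nabla\ph|}{m(\ph)^{1/2}}\to0
\]
by \eqref{fisher}. We are left with $\int_{\Sigma\cap\{\ph=0\}}\xi\zeta=0$ for all $\zeta\in C^1(\overline Q)$. Hence $\xi=0$ almost everywhere on $\Sigma\cap\{\ph=0\}$. The set $\{\ph=1\}$ is treated symmetrically.

Finally, if $C_0=0$, both dissipation densities in \eqref{energy} are nonnegative. The energy inequality then passes to the limit by lower semicontinuity and Fatou's lemma.\qed

\section{Application to battery models}\label{SEC:APP}

\subsection{Butler--Volmer laws}\label{SEC:LAWS}

The laws \eqref{R1}--\eqref{R3} are continuous on $[0,1]\times\erre^2$ and strictly increasing in $v$ for $s\in(0,1)$. For $R_2$ and $R_3$, assumption \ref{A3} holds with $C_0=0$. For $R_1$ it holds with $C_0=\max\{k_+,k_-\}/b$, because $xe^{-bx}\le1/b$ for $x\ge0$.

To check {\bf (B)}, write $\mu=\beta(s)+w$. Then
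\begin{align*}
R_1&=k_+\Big(\frac{1-s}s\Big)^be^{b(v-w)}-k_-\,s\Big(\frac s{1-s}\Big)^be^{b(w-v)},\\
R_2&=k\big((1-s)e^{\alpha(v-w)}-s\,e^{(1-\alpha)(w-v)}\big),\qquad R_3=e^{\alpha w}R_2.
\end{align*}
For bounded $v$ and $w$, these expressions are uniformly positive near $s=0$, where $v-\mu>0$, and uniformly negative near $s=1$, where $v-\mu<0$.

The laws $R_1$ and $R_2$ are bounded when $v-\mu$ is. They also satisfy the second condition in {\bf (G)}, since $\rho(s)\ge\frac12e^{-|\beta(s)|}$. For $R_3$ the exchange current $k(1-s)e^{\alpha\mu}$ is unbounded, so \eqref{UI} is not available without a bound on $v$. This is why we need cut-offs for that law. Lastly, since $R_3=k(1-s)(e^{\alpha v}-e^{\mu-(1-\alpha)v})$, all three laws satisfy the hypotheses of Theorem~\ref{THM:WS}.

\subsection{Coherency strain}\label{SEC:EL}

Elastic effects are important in lithium iron phosphate (see \cite{CB}). Let $\mathbb C$ be a constant, symmetric and positive definite elasticity tensor, and let $\mathbf e_0$ be a constant symmetric misfit strain. For $\ph\in H$, let $\mathbf u$ solve the traction-free problem
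\[
\dive\boldsymbol\sigma=\mathbf 0\quad\text{in }\Omega,\qquad\boldsymbol\sigma\mathbf n=\mathbf 0\quad\text{on }\Gamma,\qquad\boldsymbol\sigma:=\mathbb C(\mathbf e(\mathbf u)-\ph\,\mathbf e_0),
\]
where $\mathbf e(\mathbf u)$ is the symmetric gradient. The elastic contribution to $\mu$ is $K_{\rm el}\ph:=-\boldsymbol\sigma:\mathbf e_0$. By Korn's inequality, $K_{\rm el}$ is well defined and bounded on $H$. It is symmetric because $(K_{\rm el}\ph_1,\ph_2)=\iO\boldsymbol\sigma_1:\mathbb C^{-1}\boldsymbol\sigma_2$, and it is bounded on $V$ by $H^2$-regularity for the traction problem. Hence $K:=K_{\rm el}-2\omega\,\mathrm{Id}$ satisfies \ref{A1}, and all our theorems apply to the corresponding Cahn--Larch\'e system.

\appendix
\section{Proof of Proposition~\ref{PROP}}\label{APP}

\noindent
{\sc Step 1: proof of \eqref{Pb}.}
Replacing $(\phi,f)$ with $(1-\phi,-f)$ if necessary, we may assume that $\rho=\phi_\Omega\le1/2$. Choosing $z=\rho(1+\sign\beta(s))\in[0,1]$ in \eqref{conv}, we get
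\[
\rho|\beta(s)|\le\beta(s)(s-\rho)-\Psi(s)\qquad\forall\,s\in(0,1).
\]
By Jensen's inequality, $-\iO\Psi(\phi)\le-|\Omega|\Psi(\rho)\le|\Omega|\rho(1+|\ln\rho|)$. Thus
\begin{equation}\label{GSSineq}
\rho\iO|\beta(\phi)|\le\iO\beta(\phi)(\phi-\phi_\Omega)+|\Omega|\rho(1+|\ln\rho|),
\end{equation}
which is the scalar form of the inequality of \cite{GSS,GSS2}. Testing the equation by $\phi-\phi_\Omega$ gives
\[
\norma{\nabla\phi}^2+\iO\beta(\phi)(\phi-\phi_\Omega)=\iO(f-f_\Omega)\phi\le C\norma{\nabla f}\norma{\phi}_{L^{6/5}(\Omega)}.
\]
As $0<\phi<1$, the right-hand side is at most $CG$, and \eqref{GSSineq} yields the first bound in \eqref{Pb}. For the second we use
\[
\norma{\phi}_{L^{6/5}(\Omega)}\le\norma{\phi}_{L^1(\Omega)}^{4/5}\norma{\phi}_{L^6(\Omega)}^{1/5}\le C\rho+C\rho^{4/5}\norma{\nabla\phi}^{1/5}.
\]
The Young inequality with exponents $10$ and $10/9$ then gives
\[
\frac12\norma{\nabla\phi}^2+\rho\iO|\beta(\phi)|\le C\rho(1+|\ln\rho|)+C\rho\,G+C\rho^{8/9}G^{10/9}\le C\rho^{8/9}G^{10/9}.
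\]

\medskip\noindent
{\sc Step 2: proof of \eqref{Pa} and \eqref{Pc} for smooth $f$.}
Let $f\in C^\infty(\overline\Omega)$. Comparison with constants gives $|\beta(\phi)|\le\norma{f}_{L^\infty(\Omega)}$, so $\phi$ is separated from $0$ and $1$ and is smooth up to the boundary. Testing the equation by $-\Delta\phi$ yields \eqref{Pa}. In particular, $\norma{\nabla\phi}\le\frac14\norma{\nabla f}$ and $\norma{\Delta\phi}\le\frac12\norma{\nabla f}$.

To prove \eqref{Pc} we may assume that $\Delta\phi\not\equiv0$. For $\delta\in(0,1]$ let $\chi:=(1-\dist(\cdot,\Gamma)/\delta)^+$, so that $\chi=1$ on $\Gamma$, $\norma{\chi}\le C\delta^{1/2}$ and $\norma{\nabla\chi}\le C\delta^{-1/2}$. For $\lambda>0$ let $q:=(|\nabla\phi|^2+\lambda^2)^{1/2}$. We multiply the differentiated equation $-\Delta\nabla\phi+\beta'(\phi)\nabla\phi=\nabla f$ by $\chi\nabla\phi/q$ and integrate by parts:
\begin{align*}
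&\iO\chi\Big(\frac{|D^2\phi|^2}q-\frac{|D^2\phi\,\nabla\phi|^2}{q^3}\Big)+\iO\chi\,\beta'(\phi)\frac{|\nabla\phi|^2}q\\
&\qquad=\iO\chi\,\nabla f\cdot\frac{\nabla\phi}q-\iO\nabla\chi\cdot\nabla q+\iG\dn q.
\end{align*}
The first integral is nonnegative, and $|\nabla q|\le|D^2\phi|$. Since $\dn\phi=0$, the quantity $\frac12\dn|\nabla\phi|^2$ equals, up to its sign, the second fundamental form of $\Gamma$ evaluated at $\nabla\phi$. Hence $|\dn q|\le C|\nabla\phi|$ on $\Gamma$, and the last integral is at most $C\norma{\Delta\phi}$. Letting $\lambda\to0$, we obtain
\[
\iO\chi|\nabla\beta(\phi)|\le C\delta^{1/2}\norma{\nabla f}+C\delta^{-1/2}\norma{\Delta\phi}.
\]
Now $\Delta\phi=\beta(\phi)-f$, so the trace inequality in $W^{1,1}(\Omega)$ gives
\[
\norma{f-\beta(\phi)}_{L^1(\Gamma)}\le C\norma{\chi\Delta\phi}_{W^{1,1}(\Omega)}\le C\delta^{1/2}\norma{\nabla f}+C\delta^{-1/2}\norma{\Delta\phi}.
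\]
We choose $\delta=\norma{\Delta\phi}/\norma{\nabla f}$. Since $\norma{\Delta\phi}^2\le\norma{\nabla f}\norma{\nabla\phi}$ by \eqref{Pa}, estimate \eqref{Pc} follows.

\medskip\noindent
{\sc Step 3: general $f$.}
Let $f_k\in C^\infty(\overline\Omega)$ converge to $f$ in $V$, and let $\phi_k$ solve \eqref{ell} with $\kappa=0$ and $g=f_k$. Then $\phi_k\to\phi$ strongly in $V$ and, by Step~2, weakly in $W$, hence uniformly on $\overline\Omega$. Along a subsequence, $\nabla\phi_k\to\nabla\phi$ almost everywhere in $\Omega$ and $f_k\to f$ almost everywhere on $\Gamma$. Estimates \eqref{Pa} and \eqref{Pc} pass to the limit by lower semicontinuity and Fatou's lemma, with the convention $|\beta(0)|=|\beta(1)|=+\infty$. As the right-hand side of \eqref{Pc} is finite, we conclude that $0<\phi<1$ almost everywhere on $\Gamma$.\qed

\end{document}
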